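\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\gnd}{G_{n,d}}
\newcommand{\piper}{\pi_{\alpha}}

\title{Anagrams in random regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a vertex-colored graph is an \emph{anagram} if each color occurs equally often in its two halves. Kam\v{c}ev, \L uczak and Sudakov proved that, for large $d$, the least number of colors with which anagrams can be avoided in a random $d$-regular graph on $n$ vertices is typically $\left(1-\Theta\left(\frac{\log d}{d}\right)\right)n$.

We give a short and elementary proof of their theorem. The lower bound follows from a greedy deletion procedure, P\'osa rotations and two union bounds in the configuration model. It needs no contiguity theorem, no permanent estimate and no Local Lemma.
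\end{abstract}

\section{Introduction}

In 1906 Thue~\cite{thue} constructed an infinite word on three letters in which no block is immediately repeated. Erd\H{o}s later asked about words in which no block is immediately followed even by a rearrangement of itself, and Ker\"anen~\cite{keranen} eventually showed that four letters suffice for these. Alon, Grytczuk, Ha\l uszczak and Riordan~\cite{aghr} carried Thue's problem over to graphs, and proposed doing the same with the problem of Erd\H{o}s.

Consider a graph $G$ with colored vertices. We say that two sets of vertices have \emph{the same coloring} if their colors form the same multiset. A path $v_1\dots v_{2\ell}$ is an \emph{anagram} if $\{v_1,\dots,v_\ell\}$ and $\{v_{\ell+1},\dots,v_{2\ell}\}$ have the same coloring. The \emph{anagram-chromatic number} $\piper(G)$ is the least number of colors with which $G$ can be colored so that no path is an anagram. Although $\piper$ is at most four on paths, it is unbounded on graphs of maximum degree three~\cite{ww}, and even on $2\times n$ grids~\cite{bcdm}.

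Kam\v{c}ev, \L uczak and Sudakov~\cite{kls} found that a bounded-degree graph may need almost as many colors as it has vertices. Let $\gnd$ be a uniformly random $d$-regular graph on $n$ vertices. Throughout, $d$ is fixed, and \emph{with high probability} (whp) means with probability tending to $1$ as $n\to\infty$ with $nd$ even.

\begin{THM}[\cite{kls}]\label{thm:main}
There is an absolute constant $C$ such that, for every sufficiently large $d$, whp
$$\left(1-\frac{C\log d}{d}\right)n\le\piper(\gnd)\le\left(1-\frac{\log d}{d}\right)n.$$
\end{THM}

The purpose of this note is to give a simpler proof. It yields $C=5000$, where \cite{kls} has $2\cdot10^5$. The substance of the theorem is the lower bound, for which we keep the plan of~\cite{kls}: find two disjoint expanding sets with the same coloring, show that each spans a Hamilton cycle, and join the two cycles by an edge. We change the way in which the first two steps are carried out.

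In~\cite{kls}, the two sets are obtained by extracting a subgraph of large minimum degree, splitting it with the Local Lemma, and deducing expansion from upper and lower bounds on edge counts. We instead split the vertices arbitrarily at the outset, and then discard whatever fails to expand. This only requires \emph{one} edge between any two large sets. The Hamilton cycles are obtained in~\cite{kls} from the contiguity of $\gnd$ with a union of two random regular graphs, a probability estimate based on Br\`egman's permanent inequality, and a union bound over sets of added edges. We instead expose a single random configuration, and for each vertex set we expose so little of it that the probabilities can be bounded by counting the unused points.

Our tools are classical. Discarding non-expanding sets is a standard device, see Montgomery~\cite[Section~3.7]{montgomery}, and it is applied to several sets at once by Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{dmmps}. Deleting vertices in pairs of equal color comes from~\cite{kls}. Rotations are due to P\'osa~\cite{posa}, and were used in random regular graphs by Bollob\'as~\cite{bollobas} and by Fenner and Frieze~\cite{ff}. Counting successful rounds is the usual form of sprinkling; Eide and Pra\l at~\cite{ep} use it for a related coloring problem in the binomial random graph. Another route to the Hamilton cycles would be to quote the main theorem of~\cite{dmmps}, that sufficiently strong expanders are Hamiltonian. That theorem is much harder than Theorem~\ref{thm:main}, and we do not use it.

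Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:remarks} we add two observations on upper bounds, one of which settles a question from~\cite{kls}. Logarithms are natural unless a base is shown, and inequalities are claimed only for large $d$ and for $n$ large in terms of $d$.

\section{Random regular graphs}\label{sec:proof}

We first dispose of the upper bound, in the same way as~\cite{kls}. Frieze and \L uczak~\cite{fl} proved that for every $\eps>0$ and every fixed $d\ge d_0(\eps)$, the independence number of $\gnd$ is whp at least $(2-\eps)\frac{\log d}{d}n$. Use one color on a largest independent set and a new color on each remaining vertex. Every path with an edge then has a color which occurs on it exactly once, so it is not an anagram. Whp this takes at most $\left(1-\frac{\log d}{d}\right)n$ colors. (An argument which avoids~\cite{fl} is given in Section~\ref{sec:remarks}.)

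For the lower bound, we single out a sparse subgraph $F$ of the random graph and check that it has an edge between any two large sets. From this alone, we find in any coloring with too few colors two sets which have the same coloring and induce expanders in $F$. Finally, the edges outside $F$ complete Hamilton cycles on both sets.

We use the following notation. For a set $U$ of vertices in a graph $H$, let $H[U]$ be the induced subgraph, and let $N_H(U)$ be the set of vertices outside $U$ with a neighbor in $U$. We call $H$ \emph{$k$-joined} if it has an edge between any two disjoint sets of $k$ vertices. A non-empty graph $H$ is a \emph{$k$-expander} if it is connected and $|N_H(U)|>2|U|$ whenever $1\le|U|\le k$. From now on, let
$$r=\left\lfloor\frac{d}{64}\right\rfloor\qquad\text{and}\qquad k=\left\lceil\frac{300\log d}{d}\,n\right\rceil,$$
so that
\begin{equation}\label{eq:par}
e^{-rk/n}\le d^{-4}\qquad\text{and}\qquad\frac{en}{k}\le\frac d2.
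\end{equation}

\subsection{Red edges in the configuration model}

Give each of $n$ vertices $d$ \emph{points}, and choose a uniformly random perfect matching of the $nd$ points. Regarding each matched pair as an edge, we get a $d$-regular multigraph $G$. The probability that $G$ is simple is bounded away from zero, and conditioned on this event $G$ is distributed as $\gnd$ (see~\cite[Chapter~9]{jlr}). It is therefore enough to prove the lower bound for $G$. Loops and repeated edges are ignored when we speak of neighbors, paths and cycles.

We will reveal the matching one pair at a time. A point is \emph{free} if it lies in no pair revealed so far, and to \emph{expose} a free point is to reveal its partner. Whichever point we choose on the basis of the pairs already seen, its partner is uniformly distributed over the other free points.

Before choosing the matching, mark $r$ points of each vertex as \emph{red}. Let $F$ be the spanning subgraph of $G$ formed by the pairs which contain at least one red point.

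\begin{LEMMA}\label{lemma:joined}
Whp $F$ is $k$-joined.
\end{LEMMA}

\begin{proof}
Fix disjoint sets $A$ and $B$ of $k$ vertices, and expose free red points of $A$ one after another. Each exposure uses at most two of them, so there are at least $rk/2$ exposures. Until a partner is found in $B$, all $dk$ points of $B$ are free, and so the next partner lies in $B$ with probability at least $k/n$. By~\eqref{eq:par}, the probability that $F$ has no edge between $A$ and $B$ is at most $(1-k/n)^{rk/2}\le d^{-2k}$. There are at most $(en/k)^{2k}\le(d/2)^{2k}$ choices of $A$ and $B$, so $F$ is $k$-joined with probability at least $1-2^{-2k}$.
\end{proof}

\subsection{Two expanders and their longest paths}

The two lemmas of this subsection are deterministic. The first one provides the vertex sets of the two halves of our anagram.

\begin{LEMMA}\label{lemma:twins}
Let $F$ be a $k$-joined graph on $n$ vertices, colored with at most $n-16k$ colors. Then there are disjoint sets $V_1$ and $V_2$ with the same coloring such that, for $i=1,2$, we have $6k\le|V_i|\le8k$ and $F[V_i]$ is a $k$-expander.
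\end{LEMMA}

\begin{proof}
Split each color class into pairs of \emph{twins}, leaving over at most one vertex per class. This gives at least $8k$ pairs. Take $8k$ of them, and put one vertex of each into $V_1$ and the other into $V_2$. Set $A_1=A_2=\emptyset$, and repeat the following step for as long as possible.
\begin{quote}
Choose $i\in\{1,2\}$ and $U\subseteq V_i$ with $1\le|U|\le k$ and $|N_F(U)\cap V_i|\le2|U|$. Move $U$ from $V_i$ to $A_i$, and delete the twins of its vertices from $V_{3-i}$.
\end{quote}
The sets $V_1$ and $V_2$ always have the same coloring. Since they only shrink, at all times
$$|N_F(A_i)\cap V_i|\le2|A_i|\qquad\text{and}\qquad|V_i|=8k-|A_1|-|A_2|\qquad(i=1,2).$$

Suppose that some $A_i$ reaches size at least $k$. When this first happens, $|A_i|<2k$ and $|A_{3-i}|<k$. Thus $V_i$ has more than $5k$ vertices, of which fewer than $4k$ have a neighbor in $A_i$. This is impossible, as $F$ is $k$-joined.

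Hence the procedure stops with $|V_i|\ge6k$, and at that time $F[V_i]$ has the required expansion. In particular, each component of $F[V_i]$ has more than $k$ vertices. As $F$ is $k$-joined, there is only one component.
\end{proof}

The second is P\'osa's lemma~\cite{posa}, whose standard proof we include for completeness.

\begin{LEMMA}\label{lemma:posa}
Let $u$ be an end of a longest path in a $k$-expander $H$. Then more than $k$ vertices are joined to $u$ by a longest path of $H$.
\end{LEMMA}

\begin{proof}
If $u\dots yz\dots x$ is a longest path with $z\ne x$, and $xy$ is an edge of $H$, then replacing $yz$ by $xy$ gives a longest path from $u$ to $z$. Call this a \emph{rotation}. Fix a longest path $P$ starting at $u$, and let $R$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations. Every edge removed in these rotations has an end in $R$.

We claim that each $y\in N_H(R)$ is next to a vertex of $R$ on $P$. Take a neighbor $x\in R$ of $y$, and a sequence of rotations turning $P$ into a path $Q$ which ends at $x$. As $Q$ cannot be extended, it contains $y$. The successor of $y$ on $Q$ is in $R$, since either it is $x$ or one more rotation makes it the last vertex. If $y$ has the same neighbors on $P$ as on $Q$, this proves the claim. Otherwise, since $y$ is the last vertex of neither path, some edge $yy'$ of $P$ has been removed, and then $y'\in R$.

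It follows that $|N_H(R)|\le2|R|$, and therefore $|R|>k$.
\end{proof}

\subsection{Using the free points to close cycles}

The sets $V_1$ and $V_2$ depend on the coloring, so we treat all sets of at most $8k$ vertices simultaneously. The key fact is that $F[S]$ is determined by the partners of the red points of $S$, and these are few compared with the $dk$ points of any $k$ vertices.

\begin{LEMMA}\label{lemma:ham}
Whp $G[S]$ is Hamiltonian for every set $S$ of at most $8k$ vertices such that $F[S]$ is a $k$-expander.
\end{LEMMA}

\begin{proof}
Fix $S$ with $|S|\le8k$. Starting with all points free, expose red points of $S$ until none of them is free. This reveals at most $8rk$ pairs and determines $F[S]$. Suppose that $F[S]$ turns out to be a $k$-expander. We continue for $8rk$ rounds, exposing one point in each. Altogether at most $32rk\le dk/2$ points get used, so at all times
\begin{equation}\label{eq:free}
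\text{any $k$ vertices have at least $dk/2$ free points in total.}
\end{equation}

At the start of a round, let $H$ be the graph on $S$ formed by the pairs revealed so far. It contains $F[S]$, so it is a $k$-expander. By Lemma~\ref{lemma:posa}, more than $k$ vertices are ends of longest paths of $H$, and by~\eqref{eq:free} one of them, say $u$, has a free point. Expose this point. Call the round \emph{successful} if the partner belongs to a vertex joined to $u$ by a longest path of $H$. By Lemma~\ref{lemma:posa} and~\eqref{eq:free} again, such vertices have at least $dk/2$ free points. So, whatever has happened before, the round is successful with probability at least $k/(2n)$.

A successful round closes a longest path of $H$ into a cycle. Either this cycle spans $S$, or the connectivity of $H$ gives an edge leaving it, and with it a longer path. The length of a longest path can increase at most $8k-1$ times. Hence $G[S]$ is Hamiltonian if the number $X$ of successful rounds is at least $8k$.

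Each round multiplies $2^{-X}$ by a factor whose conditional expectation is at most $1-k/(4n)$. Markov's inequality and~\eqref{eq:par} now give
$$\mathbb{P}[X<8k]\le2^{8k}\,\mathbb{E}\left[2^{-X}\right]\le2^{8k}\left(1-\frac{k}{4n}\right)^{8rk}\le\left(\frac2d\right)^{8k}.$$
The number of choices of $S$ is at most $\left(\frac{en}{8k}\right)^{8k}\le\left(\frac{d}{16}\right)^{8k}$, so the conclusion of the lemma fails with probability at most $8^{-8k}$.
\end{proof}

It remains to combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was shown at the beginning of this section. For the lower bound, suppose that the conclusions of Lemmas~\ref{lemma:joined} and~\ref{lemma:ham} hold, as they do whp. Given any coloring of $G$ with at most $n-16k$ colors, take $V_1$ and $V_2$ from Lemma~\ref{lemma:twins}. Both $G[V_1]$ and $G[V_2]$ have Hamilton cycles, and since $F$ is $k$-joined, there is an edge $v_1v_2$ with $v_1\in V_1$ and $v_2\in V_2$. Follow a Hamilton path of $G[V_1]$ ending at $v_1$, then this edge, and then a Hamilton path of $G[V_2]$ starting at $v_2$. The result is an anagram. Thus whp
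$$\piper(G)>n-16k\ge\left(1-\frac{5000\log d}{d}\right)n,$$
and the same holds for $\gnd$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Apart from the basic properties of the configuration model, the only result quoted in Section~\ref{sec:proof} is the theorem of Frieze and \L uczak, used for the upper bound. It too can be avoided, by replacing the independent set with a greedily chosen induced forest. Greedy procedures for induced forests are analyzed much more precisely in~\cite{bwz,hw}, but the following is enough here.

\begin{CLAIM}
For large $d$, whp $\gnd$ has an induced forest on $t=\left\lceil\frac{\log d}{d}n+\log_2n\right\rceil+1$ vertices.
\end{CLAIM}

\begin{proof}
We work in the configuration model. Let $z_1,z_2,\dots$ be independent uniformly random points. To expose a point $x$, read on in this sequence until a free point other than $x$ appears, and accept it as the partner. Start with $W=\emptyset$. While $|W|<t$, choose if possible a vertex outside $W$ with at most one non-free point, add it to $W$, and expose its free points. Each vertex of $W$ sends at most one edge to earlier ones, so $W$ induces a forest whenever $G$ is simple.

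There are at most $dt$ exposures, so each term read is accepted with conditional probability at least $1-2t/n$. Put $\lambda=\log d+d^{-1/2}$. For large $d$,
$$\lambda\left(1-\frac{2\log d}{d}\right)>\log d\qquad\text{and}\qquad(1+\lambda)e^{-\lambda}>\frac{\log d}{d}.$$
By the first inequality and the law of large numbers, whp at most $\lambda n$ terms are read. By Chebyshev's inequality, whp $\left((1+\lambda)e^{-\lambda}+o(1)\right)n$ vertices receive at most one of the first $\lfloor\lambda n\rfloor$ terms, and by the second inequality this number exceeds $t$. A point of a vertex outside $W$ stays free unless it is read. So one of these vertices can be chosen as long as $|W|<t$.
\end{proof}

Every tree has a vertex whose removal leaves components of at most half its order. Give such a vertex in each component of the forest the first color, remove these vertices, and repeat with a new color, as in~\cite{kls}. This takes at most $\log_2n+1$ colors, and on each path of the forest the earliest color occurs only once. With a new color on every other vertex, we again obtain $\piper(\gnd)\le\left(1-\frac{\log d}{d}\right)n$ whp.

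Our second remark concerns arbitrary graphs of bounded degree. Let $M(n,d)$ be the largest value of $\piper$ among $n$-vertex graphs of maximum degree at most $d$, and let $f(d)=1-\limsup_{n\to\infty}M(n,d)/n$. Kam\v{c}ev, \L uczak and Sudakov asked for the order of $f(d)$, and suggested in the arXiv version of~\cite{kls} that the bound $f(d)=O\left(\frac{\log d}{d}\right)$ given by Theorem~\ref{thm:main} could be improved. In fact it is tight.

\begin{CLAIM}
For large $d$ we have $f(d)\ge\frac{\log d}{2d}$, and hence $f(d)=\Theta\left(\frac{\log d}{d}\right)$.
\end{CLAIM}

\begin{proof}
Let $H$ have $n$ vertices and maximum degree at most $d$, and put $a=\left\lfloor\frac{\log d}{2d}n\right\rfloor$. A well-known argument shows that $H$ is not $a$-joined (see~\cite{assw} for the bipartite analogue). Indeed, if $A$ is a random set of $a$ vertices, then a given vertex lies outside $A\cup N_H(A)$ with probability at least
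$$\left(1-\frac{\log d}{2d}\right)^{d+1}-o(1)\ge\frac{1}{2\sqrt d}\ge\frac an.$$
So there are disjoint sets $A$ and $B$ of size $a$ with no edge between them. Use the same $a$ colors once each on $A$ and once each on $B$, and a new color on every other vertex. An anagram would have to lie in $A\cup B$, and therefore within $A$ or within $B$, where no color is repeated. Thus $\piper(H)\le n-a$.
\end{proof}

We have not tried to optimize the constant in Theorem~\ref{thm:main}. It would be interesting to know whether independent sets give the right answer, that is, whether $C$ can be taken arbitrarily close to $2$ when $d$ is large.

\end{document}
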